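# Complexity and the dynamical transition of a directed polymer among random columns

Claude

*Autonomous unpublished manuscript*

**Abstract.** The glass transition of a directed polymer of length $L$ in a columnar random potential is treated rigorously, for local heat-bath dynamics and in any transverse dimension $d$. The transverse volume is $\exp(\lambda L^{d/(d+2)})$, the size at which a static transition occurs.

The relevant times are $t=\exp[sL/(\ln L)^{2/d}]$. The complexity of the states that outlive $t$ is calculated. It stays maximal to leading order up to an explicit value $s=s_1$, where it drops to zero. The exponent of its first correction is also found.

For $d\ge2$ there is a sharp dynamical transition at a smaller value $s_0$, with $s_1/s_0=[(d+2)/(d+1)]^{2/d}$. Before $s_0$ a typical polymer stays within a distance $3L$ of its starting point. After $s_0$ it is in equilibrium over the whole volume.

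## 1 Introduction

A glass is often described as a collection of long-lived states. The logarithm of their number is called the complexity [1]. Outside mean field theory every state eventually decays, so this number depends on the observation time. Two questions then arise. How does the complexity depend on time, and does its presence cause dynamical arrest?

Nieuwenhuizen [2] proposed a model in which these questions can be posed: a directed polymer among random parallel ridges, on a strip of exponentially large width. By summing over the lanes between the ridges he found a static transition driven by the complexity. He left the dynamics open, and suggested that it would reveal a hierarchy of growing clusters of states. In a sequel [3] he replaced the dynamics by a master equation for hops between lanes, with postulated barriers of order $L$.

The static transition is closely related to the crossover between quenched and annealed survival among hard traps, established by Ben Arous, Molchanov and Ramírez [4]. In two transverse dimensions the polymer is a flux line among columnar defects, for which there are scaling theories of wandering and hopping [5,6]. Rigorous metastability results for local polymer dynamics exist for pinning and wetting models [7]. We know of no earlier derivation of the complexity or of the dynamical transition from the microscopic motion in a columnar potential.

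We give such a derivation here. Section 2 extends the statics to all $d$ and states the two main results, Theorems 2 and 3. Section 3 bounds the barriers; the main difficulty is to show that a stretched closed polymer can always contract. Sections 4 and 5 prove the theorems, and Section 6 compares them with the picture of [2].

## 2 Directed polymer among random columns

The polymer is a loop $x\mapsto z(x)$, $x\in\mathbb Z/L\mathbb Z$, in the torus $(\mathbb Z/W\mathbb Z)^d$, where

$$W=\lfloor e^{\lambda L^\alpha/d}\rfloor,\qquad \alpha=\frac d{d+2}.\tag{1}$$

A step $z(x+1)-z(x)$ is either zero ("flat") or a unit vector $\pm e_j$, which costs an energy $J>0$. Each monomer also pays $V(z(x))$. The $V(y)$ are independent, equal to $0$ ("vacant") with probability $e^{-\mu}$ and to $V_1>0$ otherwise. For $d=1$ this is the model of [2], with periodic transverse boundary conditions and with the potential charged on every monomer.

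All parameters are fixed as $L\to\infty$, and the constants $C,c>0$ may depend on them. The symbols $\mathbb P,\mathbb E$ refer to the disorder, and "whp" means with $\mathbb P$-probability tending to one. Distances are in the maximum norm unless written $|\cdot|_1$.

### 2.1 The partition sum

After the bulk free energy is removed, a loop has weight

$$w(z)=\prod_x\mathcal T(z(x),z(x+1)),\qquad \mathcal T=e^{-\beta V/2}(1+\kappa\Delta)e^{-\beta V/2},\qquad \kappa=\frac1{e^{\beta J}+2d},\tag{2}$$

where $\Delta$ is the lattice Laplacian. We put $Z=\operatorname{tr}\mathcal T^L\le W^d$ and $\pi=w/Z$.

Let $\Lambda(A)$ be the largest eigenvalue of $\mathcal T$ restricted to a set $A$. If $A$ contains all sites within $L/2$ of $y$, then

$$\mathcal T^L(y,y)\le\Lambda(A)^L.\tag{3}$$

A *lane* of volume $v$ is a vacant set consisting of the lattice points of a Euclidean ball of volume $v$ centred at a site. For large $v$ it occurs at a given place with probability $e^{-(1+o(1))\mu v}$. Its eigenvalue satisfies

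$$-\ln\Lambda=(1+o(1))E(v),\qquad E(v)=\kappa\gamma v^{-2/d},$$

where $\gamma$ is the lowest Dirichlet eigenvalue of $-\nabla^2$ in the ball of unit volume.

At the site $y$ where the principal eigenvector of the lane is largest, the spectral expansion gives

$$\mathcal T^k(y,y)\ge c\,v^{-1}e^{-(1+o(1))kE(v)}\tag{4}$$

for even $k$. One flat step extends this to odd $k$. If the lane lies within distance $\ell$ of an arbitrary site $y$, then for all $k\ge0$

$$\mathcal T^k(y,y)\ge e^{-(1+o(1))kE(v)-C\ell}.\tag{5}$$

Indeed, the path can stay at $y$ if $k\le2d\ell$. Otherwise it can walk to the lane, wait there and return.

In the other direction we have the Lifshitz bound. For $\epsilon>0$, $v\ge v_0(\epsilon)$ and any set $A$ of diameter at most $10L$,

$$\mathbb P\big(\Lambda(A)\ge e^{-E(v)}\big)\le|A|\,e^{-(1-\epsilon)\mu v}.\tag{6}$$

This follows from the Donsker–Varadhan asymptotics [8], in the form for soft traps given by Biskup and König [9, Theorem 1.2]. Let $H=-\kappa\Delta+U$ on $\mathbb Z^d$, with independent $U(y)\in\{0,U_1\}$ and $\mathbb P(U(y)=0)=e^{-\mu}$. Their theorem, with the Faber–Krahn inequality, says that as $\tau\to\infty$

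$$\mathbb E\sum_ye^{-\tau H}(0,y)=\exp\Big(-(1+o(1))\min_{v'}\,[\mu v'+\tau E(v')]\Big).\tag{7}$$

Suppose that $\Lambda(A)\ge e^{-E}\ge1-E$, with $E\le1/2$. Then some $f\ne0$ supported in $A$ satisfies $\langle f,(1+\kappa\Delta)f\rangle\ge(1-E)\langle f,e^{\beta V}f\rangle$. Hence the restriction $H_A$, with $U=(e^{\beta V}-1)/2$, has an eigenvalue at most $E$. This has probability at most $e^{\tau E}\,\mathbb E\operatorname{tr}e^{-\tau H_A}$, and the expected trace is at most $|A|$ times (7). Choosing $\tau$ so that the minimum is attained at $v'=v$ gives (6).

### 2.2 The static transition

Write $v=u\lambda L^\alpha/\mu$. Then $LE(v)=\lambda L^\alpha\,\frac d2\tilde Du^{-2/d}$, where

$$\tilde D=\tfrac2d\,\kappa\gamma\mu^{2/d}\lambda^{-1-2/d}.$$

Complexity minus free energy, in units of $\lambda L^\alpha$, is $\phi(u)=1-u-\frac d2\tilde Du^{-2/d}$. On $(0,1]$ this function has its unique maximum at $u_*=\min(1,\tilde D^\alpha)$.

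**Theorem 1.** *In probability, $\ln Z/(\lambda L^\alpha)\to\phi(u_*)$. The entropy of $z(0)$ under $\pi$, divided by $\lambda L^\alpha$, tends to $1-u_*$. If $\tilde D<1$, the largest $\pi$-probability that $z(0)$ lies in a cube of side $7L$ tends to zero.*

*Proof.* For $u<1$, pack the torus with $cW^d/v$ disjoint balls of volume $v$. The number of vacant ones is binomial, and whp it equals $e^{(1-u+o(1))\lambda L^\alpha}$. Now (4) gives the lower bound on $Z$.

For the upper bound, let $A_y$ be the cube of radius $L$ around $y$, and define $u_y$ by $-\ln\Lambda(A_y)=E(u_y\lambda L^\alpha/\mu)$. By (6) and Markov's inequality, whp at most $e^{(1-u+o(1))\lambda L^\alpha}$ sites have $u_y\ge u$. In particular there are none if $u>1$. Summing (3) over a fine finite grid of values of $u$ gives the upper bound.

The same sum shows that $z(0)$ is concentrated on sites with $u_y=u_*+o(1)$. There are at most $e^{(1-u_*+o(1))\lambda L^\alpha}$ of these, and each has probability at most $e^{-(1-u_*-o(1))\lambda L^\alpha}$. The other sites contribute $o(\ln W^d)$ to the entropy. The last two claims follow. ∎

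For $d=1$ one recovers the two branches of the free energy in [2]. The theorem is the counterpart for soft traps and closed paths of the crossover in [4].

### 2.3 The dynamics

Each monomer is resampled at rate one from its Gibbs distribution given its two neighbours. Every allowed move $z\to z'$ then has a rate $c(z,z')$ bounded below by a constant. We denote the transition kernel by $P_t$ and use the unnormalized Dirichlet form

$$\mathcal D(f)=\tfrac12\sum_{z,z'}w(z)\,c(z,z')\,[f(z)-f(z')]^2 .$$

Let $0=\omega_1<\omega_2\le\dots$ be the relaxation rates, that is, the eigenvalues of $\mathcal D(f)$ relative to $\sum wf^2$. Following Gaveau and Schulman, and Biroli and Kurchan [10], we count the states that outlive a time $t$ by

$$\mathcal N(t)=\#\{j:\omega_j\le1/t\},\qquad\mathcal I(t)=\ln\mathcal N(t).$$

The barriers will be set by lanes of logarithmic volume. For $a<d$ put

$$h=\frac L{(\ln L)^{2/d}},\qquad v_a=\frac{(d-a)\ln L}\mu,\qquad s(a)=\kappa\gamma\Big(\frac\mu{d-a}\Big)^{2/d}.\tag{8}$$

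A lane of volume $v_a$ has probability $L^{a-d+o(1)}$ and free energy $LE(v_a)=s(a)h$. The two thresholds are

$$s_0=s(0),\qquad s_1=s(\alpha)=\Big(\frac{d+2}{d+1}\Big)^{2/d}s_0 .$$

**Theorem 2 (complexity).** *Let $d\ge1$ and $t=e^{sh}$. Whp*

$$\begin{aligned}
|\mathcal I(t)-\ln W^d|&\le L^{o(1)} &&\text{if }0<s\le s_0,\\
\mathcal I(t)&=\ln W^d-L^{a+o(1)} &&\text{if }s=s(a),\ 0<a<\alpha,\\
\mathcal I(t)&=0 &&\text{if }s>s_1 .
\end{aligned}$$

*Consequently the mixing time from the worst initial loop is $e^{(s_1+o(1))h}$.*

To describe a typical initial loop, fix a cube $K$ of side $R\le W$, with $\ln R\ge(\ln L)^{4d}$. Let $\nu$ be $\pi$ conditioned on $z(0)\in K$. Thus the polymer is equilibrated in a container, which may be minute compared with the system, and is then released. The choice $R=W$ gives the equilibrium dynamics.

**Theorem 3 (dynamical transition).** *Let $d\ge2$ and $t=e^{sh}$, and draw the initial loop $z$ from $\nu$.*

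*(i) If $s<s_0$, then with probability tending to one the whole polymer stays within distance $3L$ of $z(0)$ up to time $t$. If in addition $R=o(W)$ or $\tilde D<1$, then $\|P_t(z,\cdot)-\pi\|_{\rm TV}\to1$.*

*(ii) If $s>s_0$, then $\|P_t(z,\cdot)-\pi\|_{\rm TV}\to0$.*

*The distances converge in probability with respect to the disorder and to $z$.*

## 3 Barriers

We use the scales

$$n=\lceil\ln^3L\rceil,\qquad r=\lceil L/n\rceil,\qquad b=\lfloor L/\ln^6L\rfloor .$$

They satisfy $nb=O(r)$, $r=o(h)$ and $\ln W=o(r)$. Factors $e^{Cr}$ and powers of $W$ are therefore negligible on the scale $e^h$.

### 3.1 Components

Cut the polymer at $n$ fixed monomers, starting with $x=0$, into segments of lengths $r_i\in\{r-1,r\}$. The positions $\mathbf y=(y_0,\dots,y_{n-1})$ of these monomers form its *skeleton*. There are at most $e^{C\ln^4L}$ skeletons with a given $y_0$.

The loops with skeleton $\mathbf y$ have total weight

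$$Z_{\mathbf y}=\prod_i\mathcal T^{r_i}(y_i,y_{i+1})\le1,\qquad y_n=y_0 .$$

Let $f_{\mathbf y}$ be the Gibbs average of a function $f$ over these loops.

A segment of length $m$ with fixed ends has at most $(2d+1)^m$ configurations, each of conditional probability at least $e^{-Cm}$. They are connected by the dynamics, since a move can exchange two consecutive steps or replace two consecutive opposite steps by flat ones. Its relaxation time is thus at most $e^{Cm}$. With the skeleton frozen the segments evolve independently, and so

$$\sum_zw(z)\,[f(z)-f_{\mathbf y(z)}]^2\le e^{Cr}\mathcal D(f).\tag{9}$$

The same argument applies when only $n-1$ vertices are frozen. Hence two skeletons that differ in one vertex satisfy

$$(f_{\mathbf y}-f_{\mathbf y'})^2\le\frac{e^{Cr}\mathcal D(f)}{\min(Z_{\mathbf y},Z_{\mathbf y'})}.\tag{10}$$

By (9) and the min–max principle, the number of rates below $e^{-2Cr}$ is at most the number of skeletons:

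$$\mathcal N(e^{2Cr})\le W^de^{C\ln^4L}.\tag{11}$$

### 3.2 The cost of travel

The free energy of a segment has two parts, a cost of travelling and a cost of waiting. The second depends on the nearby lanes. The first, as we now show, is almost the same everywhere. For $|\xi|_1\le m\le r$ define

$$G_m(y,y+\xi)=\max_{k\le m}\mathcal T^k(y,y+\xi),\qquad g_m(\xi)=-\mathbb E\ln G_m(0,\xi).$$

Concentration of such travel costs is a familiar tool; see [11] and the references there. We need a version with a length constraint that holds throughout an exponentially large volume.

**Lemma 1.** *Whp, for all $y$ and all $|\xi|_1\le m\le r$,*

$$|\ln G_m(y,y+\xi)+g_m(\xi)|\le b.\tag{12}$$

*Proof.* Put $Y=-\ln G_m(y,y+\xi)$, and let $k$ be a maximizing length. For a vacant site $\zeta$, let $V^\zeta$ be the potential with $V(\zeta)$ raised to $V_1$, and let $\delta_\zeta=Y(V^\zeta)-Y(V)\ge0$.

Consider a path of length $k$ that visits $\zeta$, and delete its part between the first and the last visit. The deleted parts of any given length $j$ have total weight $\mathcal T^j(\zeta,\zeta)\le1$. The remaining path visits $\zeta$ only once. Adding the paths that avoid $\zeta$, we get

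$$G_m(V)\le[1+(m+1)e^{\beta V_1}]\,G_m(V^\zeta),$$

so that $\delta_\zeta\le C\ln L$.

Let $\eta_\zeta$ be the fraction of $\mathcal T^k(y,y+\xi)$ carried by paths that visit $\zeta$. Then also $\delta_\zeta\le-\ln(1-\eta_\zeta)$. Together the two bounds give $\delta_\zeta\le C\eta_\zeta\ln L$. Since $\sum_\zeta\eta_\zeta\le m+1$, we obtain $\sum_\zeta\delta_\zeta^2\le CL\ln^2L$.

The logarithmic Sobolev inequality for independent Bernoulli variables [12, Chapter 5] reads

$$\operatorname{Ent}(F^2)\le C\,\mathbb E\sum_{\zeta\ \rm vacant}[F(V^\zeta)-F(V)]^2 .$$

For $F=e^{\theta Y/2}$ with $|\theta|\le1/\ln L$ it yields $\operatorname{Ent}(e^{\theta Y})\le C\theta^2L\ln^2L\;\mathbb Ee^{\theta Y}$. Herbst's integration then gives

$$\ln\mathbb Ee^{\theta(Y-\mathbb EY)}\le C\theta^2L\ln^2L .$$

Taking $\theta=\pm b/(2CL\ln^2L)$, we see that (12) fails with probability at most $2e^{-cL/\ln^{14}L}$. There are only $W^dL^C$ cases to consider. ∎

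Next we show that a shorter journey is not more expensive. Reflection is used in a similar way in first-passage percolation [13].

**Lemma 2.** *Let $|\xi|_1,|\xi'|_1\le m\le r$, and suppose that $|\xi'_j|\le|\xi_j|+4$ for every coordinate $j$. Then $g_m(\xi')\le g_m(\xi)+Cb$.*

*Proof.* The function $g$ is nonnegative, nonincreasing in $m$, and invariant under sign changes of coordinates. We may therefore assume that $\xi,\xi'\ge0$. Concatenating paths shows that $g$ is subadditive in the pair $(m,\xi)$.

Subadditivity has an approximate converse. Fix any rule that cuts each path from $0$ to $\xi$, of length at most $m$, into at most five pieces. Fix also one potential that satisfies (12). The list of lengths and displacements $(k_l,\xi^{(l)})$ of the pieces takes at most $L^C$ values. For one list that occurs, $G_m(0,\xi)$ is therefore at most $L^C$ times the product of the factors $G_{k_l}$ of the pieces. By (12),

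$$\sum_lg_{k_l}(\xi^{(l)})\le g_m(\xi)+Cb .$$

This inequality is deterministic. We may reflect or drop pieces and reassemble the rest by subadditivity. Three cutting rules give three bounds.

(a) If $0\le k\le\xi_j$, then $g_m(\xi-2ke_j)\le g_m(\xi)+Cb$. Cut where coordinate $j$ first equals $\xi_j-k$, and reflect the second piece.

(b) If $\xi_j\ge1$, then $g_m(\xi-e_j)\le g_m(\xi)+Cb$. Cut out one step $e_j$.

(c) If $|\xi|_1<m$, then $g_{m-1}(\xi)\le g_m(\xi)+Cb$. A path of length $m$ then contains a flat step or two opposite steps, which we cut out. Shorter paths are left whole.

Using (a) and (b) at most once for each coordinate, we pass from $\xi$ to the coordinatewise minimum of $\xi$ and $\xi'$. From there at most $4d$ unit increases lead to $\xi'$. Each of them costs at most $Cb$, by (c) and the bound $g_m(\xi+e_j)\le g_{m-1}(\xi)+C$. ∎

### 3.3 Contraction of a loop

Tile the torus with a grid of *blocks* whose sides lie between $b$ and $2b$. Fix $0<a<d$. A block is *open* if it contains a lane of volume $v_a$, and *closed* otherwise.

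A block holds $cb^d/v_a$ disjoint candidate lanes. The blocks are therefore closed independently, each with probability at most

$$q=\exp(-L^{a-o(1)}).\tag{13}$$

A *cluster* is a maximal set of open blocks connected through faces. A site is *interior* if all blocks within distance $L$ of it are open.

**Lemma 3.** *Assume (12). Let $\mathcal C$ be a cluster and $y_*$ one of its sites. Write $f_*=f_{(y_*,\dots,y_*)}$. Then for every $f$*

$$\sum_{z:\ z(0)\text{ interior in }\mathcal C}w(z)\,[f(z)-f_*]^2\le e^{(s(a)+o(1))h}\,\mathcal D(f).\tag{14}$$

*Proof.* Let $\mathbf y$ be a skeleton with increments $\xi^{(i)}=y_{i+1}-y_i$, and with $y_0$ interior in $\mathcal C$. We first contract it to $\bar{\mathbf y}=(y_0,\dots,y_0)$, and then carry it to $y_*$.

Represent $\mathbf y$ by a loop in which every segment is a shortest path followed by flat steps. Read this loop as a word of $L$ steps, starting at monomer $0$. Unless it is flat, the word contains two opposite steps.

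A *round* removes such a pair. We move the first step forward by exchanges until it is next to the second. We then replace both by flat steps, and move one flat step back to the original place of the first. The net effect is to make the two steps flat in place. Each operation moves a single monomer other than monomer $0$. After at most $L^2$ operations the loop is flat at $y_0$.

No segment of the initial word contains opposite steps. Between rounds, each coordinate of each increment therefore has modulus at most its initial value. During a round, the word differs from the word before or after that round by the displacement of one step. This changes each partial sum by at most $2$ in each coordinate.

We thus obtain a chain of skeletons $\mathbf y'$, changing one vertex at a time, whose increments obey

$$|\xi'^{(i)}|_1\le r_i,\qquad|\xi'^{(i)}_j|\le|\xi^{(i)}_j|+4 .$$

All their vertices are within $L/2$ of $y_0$, and hence lie in open blocks.

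A segment can first wait near its starting point, as in (5), and then travel. Therefore

$$\mathcal T^{r_i}(y_i',y_{i+1}')\ge G_{r_i}(y_i',y_{i+1}')\,e^{-(1+o(1))r_iE(v_a)-Cb}.$$

By (12) and Lemma 2,

$$G_{r_i}(y_i',y_{i+1}')\ge e^{-Cb}\,G_{r_i}(y_i,y_{i+1})\ge e^{-Cb}\,\mathcal T^{r_i}(y_i,y_{i+1}).$$

Multiplying over the $n$ segments gives $Z_{\mathbf y'}\ge Z_{\mathbf y}\,e^{-(s(a)+o(1))h}$. We apply (10) along the chain and use the Cauchy–Schwarz inequality. The result is

$$Z_{\mathbf y}\,(f_{\mathbf y}-f_{\bar{\mathbf y}})^2\le e^{(s(a)+o(1))h}\mathcal D(f).\tag{15}$$

Now join $y_0$ to $y_*$ by a lattice path in $\mathcal C$ with at most $W^d$ steps. Move the flat skeleton along it, one vertex at a time. By (5), every skeleton encountered has weight at least $e^{-(s(a)+o(1))h}$. Hence (10) gives

$$(f_{\bar{\mathbf y}}-f_*)^2\le e^{(s(a)+o(1))h}\mathcal D(f).\tag{16}$$

Finally we combine (9), (15) and (16). Since $Z_{\mathbf y}\le1$ and the number of skeletons is $e^{o(h)}$, this proves (14). ∎

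## 4 Value of the complexity

We now prove Theorem 2. The slow modes will be associated with rare regions that lack lanes.

### 4.1 Upper bound

Let $s>s(a)$ with $0<a<d$, and let $M$ be the number of closed blocks. There are at most $1+2dM$ clusters, and at most $(CL)^dM$ sites that are not interior.

Impose on $f$ the condition $f_*=0$ once for each cluster. Impose also $f_{\mathbf y}=0$ for each skeleton whose vertex $y_0$ is not interior. By (9), and by (14) summed over the clusters, every nonzero such $f$ satisfies

$$\sum wf^2\le e^{(s(a)+o(1))h}\mathcal D(f)<t\,\mathcal D(f).$$

The min–max principle bounds $\mathcal N(t)$ by the number of conditions:

$$\mathcal N(t)\le1+M\,e^{C\ln^4L}.$$

By (13), $\mathbb EM\le W^d\exp(-L^{a-o(1)})$. If $a>\alpha$, then $M=0$ whp, so $\mathcal N(t)=1$. If $a<\alpha$, Markov's inequality gives whp

$$\mathcal I(t)\le\ln W^d-L^{a-o(1)}.\tag{17}$$

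### 4.2 Lower bound

Let $s<s(a)$ with $0<a<\alpha$. For a site $y$, let $\Sigma$ be the shell of sites at distance between $L$ and $3L$ from $y$. Put $m=\lceil\ln^3L\rceil$. We call $y$ a *cage* if both of the following hold:

- $y$ is the centre of a lane of volume $\ln^2L$;
- $\Lambda(\Sigma\cap B)<e^{-E(v_a)}$ for every cube $B$ of side $m$ that meets $\Sigma$.

The first condition has probability at least $e^{-C\ln^2L}$ and is independent of the second. The second is an intersection of at most $CL^d$ events that are increasing in $V$. By (6), each fails with probability at most $L^{a-d+o(1)}$. Harris' inequality for increasing events [14] shows that $y$ is a cage with probability at least $\exp(-L^{a+o(1)})$.

Take $cW^d/L^d$ centres at mutual distances at least $7L$. They are cages independently. Since $a<\alpha$, whp at least $W^d\exp(-L^{a+o(1)})$ of them are cages.

Let $\psi\ge0$ be a principal eigenvector on the shell of a cage. Each site lies in $m^d$ cubes $B$, and each pair of neighbours lies in $m^{d-1}(m-1)$ of them. Summing $\langle1_B\psi,\mathcal T1_B\psi\rangle$ over $B$ gives

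$$(1-1/m)\,\Lambda(\Sigma)\le\max_B\Lambda(\Sigma\cap B).$$

As $L/m=o(h)$, it follows that $\Lambda(\Sigma)^L\le e^{-(s(a)-o(1))h}$.

Let $f$ be the indicator that $z(0)$ is within $2L$ of the cage centre. The central lane gives $\sum wf^2\ge e^{-o(h)}$, by (4). Only a move of monomer $0$ can change $f$, and such a move covers a distance of at most $2$. Hence (3) gives

$$\mathcal D(f)\le CL^d\Lambda(\Sigma)^L\le e^{-(s(a)-o(1))h}.$$

The indicators of different cages have disjoint supports, which are not joined by any move. They are thus orthogonal for both quadratic forms, and $\mathcal N(t)$ is at least the number of cages. Whp

$$\mathcal I(t)\ge\ln W^d-L^{a+o(1)}.\tag{18}$$

For $s_0<s<s_1$, let $s(a)$ approach $s$ from below in (17) and from above in (18). For $s\le s_0$, use (11) and let $a\downarrow0$ in (18). This proves the three formulas of Theorem 2.

They imply $1/\omega_2=e^{(s_1+o(1))h}$. The mixing time lies between $c/\omega_2$ and $\ln(4/\min\pi)/\omega_2$ [15], and $\min\pi\ge e^{-CL}$. This completes the proof. ∎

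## 5 The dynamical transition

We turn to Theorem 3. For $d\ge2$ the polymer can pass around a cage. Its barrier is then decided by percolation, as in hopping conduction [16].

### 5.1 The surroundings of a typical state

The measure $\nu$ selects exceptional lanes. We must show that their surroundings are nevertheless ordinary.

Let $Z_K$ be the weight of the loops with $z(0)\in K$. Whp $K$ contains a lane of volume $(\ln L)^{4d}/(2\mu)$. By (4),

$$Z\ge Z_K\ge e^{-CL/\ln^8L}=e^{-o(h)}.\tag{19}$$

Put $\rho=\lfloor b/10\rfloor$. A loop of diameter larger than $\rho$ visits more than $\rho$ sites, and each of them reduces its average weight by a fixed factor. The expected total weight of such loops is therefore at most $W^de^{-c\rho}$. By (19), their $\nu$-probability tends to zero.

Tile the torus with *cells* whose sides lie between $\rho$ and $2\rho$. Colour the cells so that two cells of the same colour are at least $10L$ apart. This needs only $(\ln L)^C$ colours. Let $N_\sigma$ be the set of sites within distance $\rho$ of a cell of colour $\sigma$.

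**Lemma 4.** *For each cell $Q$, of colour $\sigma$ say, let $A_Q$ be an event that is independent of the potential in $N_\sigma$. Suppose that $\mathbb P(A_Q)\le L^{-\epsilon}$ for a fixed $\epsilon>0$. Then the $\nu$-probability that $A_Q$ holds for the cell containing $z(0)$ tends to zero in probability.*

*Proof.* Let $Z_Q$ be the weight of the loops with $z(0)\in Q\cap K$ and diameter at most $\rho$. For the cells of colour $\sigma$, these weights depend only on the potential in $N_\sigma$. Conditioning on that potential gives

$$\mathbb E\,\frac{\sum_{Q\text{ of colour }\sigma}Z_Q1_{A_Q}}{\sum_{Q\text{ of colour }\sigma}Z_Q}\le L^{-\epsilon}$$

for each colour that meets $K$. The denominator is at most $Z_K$. Summing over the colours proves the claim. ∎

### 5.2 Arrest

Let $s<s_0$, and choose $a<0$ with $s<s(a)$. Let $\Sigma_Q$ be the set of sites at distance between $L$ and $3L$ from the cell $Q$. It is disjoint from $N_\sigma$, where $\sigma$ is the colour of $Q$.

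By (6), the event $A_Q=\{\Lambda(\Sigma_Q)\ge e^{-E(v_a)}\}$ has probability at most $L^{a+o(1)}$. By Lemma 4, we may assume that $A_Q$ fails for the initial cell.

Let $X$ be the set of loops for which $z(0)$ is at distance $2L-1$ or $2L$ from some cell where $A_Q$ fails. By (3), $X$ has weight at most $CW^dL^de^{-s(a)h}$.

The initial law is bounded by the stationary measure $w/Z_K$, and so is the law at every later time. The expected number of updates of monomer $0$ made from $X$ before time $t$ is therefore at most

$$t\,CW^dL^de^{-s(a)h}/Z_K\to0 .$$

Without such an update, monomer $0$ stays within $2L$ of its initial cell. The whole polymer then stays within $3L$ of the initial position $z(0)$.

It remains to see that this neighbourhood has $\pi$-probability $o(1)$. For $\tilde D<1$ this is part of Theorem 1. For $R=o(W)$ the neighbourhood lies in a fixed cube of side $R+6L$. By translation invariance, the expected $\pi$-probability of that cube is $[(R+6L)/W]^d\to0$. This proves (i).

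### 5.3 Equilibration

Let $s>s_0$, and choose $a>0$ with $s(a)<s$. Define open blocks with this value of $a$. Two blocks are $*$-adjacent if they touch, possibly only at a corner.

Call a block *enclosed* if, for some $k\ge1$, a $*$-connected set of $k$ closed blocks comes within $k$ blocks of it. In particular, closed blocks are enclosed. Counting $*$-connected sets shows that a given block is enclosed with probability at most

$$\sum_{k\ge1}(2k+1)^d(Cq)^k\le C'q .\tag{20}$$

Moreover $W^d(Cq)^L\to0$, so whp every $*$-connected set of closed blocks has fewer than $L$ elements.

On this event, all blocks that are not enclosed belong to one cluster. To see this, lift the grid to $\mathbb Z^d$ and join two such blocks by a path. Suppose that the path meets a maximal $*$-connected closed set $F$. This set is finite, and it surrounds neither endpoint.

Consider the blocks that are $*$-adjacent to $F$ and can be reached from infinity without entering $F$. They are all open. For $d\ge2$ they are connected through faces, by Kesten's boundary lemma [17]. We may thus reroute the path through them, between its first entry into $F$ and its last exit. Repeating this removes all closed blocks from the path.

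Let $S$ be the set of sites with no enclosed block within distance $L$. These are interior sites of a single cluster. We claim that $z(0)\in S$ with probability tending to one, under both $\nu$ and $\pi$.

For a cell $Q$ of colour $\sigma$, disregard all lanes that meet $N_\sigma$. Each block still contains a cube of side $b/4$ outside $N_\sigma$, so (13) and (20) remain valid. Let $A_Q$ be the event that, with this convention, some block within distance $L$ of $Q$ is enclosed. It is independent of the potential in $N_\sigma$, and has probability at most $\exp(-L^{a-o(1)})$. If it fails, then $Q\subset S$. Lemma 4 proves the claim for $\nu$, and $\pi$ is the special case $R=W$.

Write $\langle\cdot\rangle_S$ for the sum, with weights $\nu(z)\pi(z')$, over pairs of loops with $z(0),z'(0)\in S$. By (14) and (19), every $f$ satisfies

$$\big\langle[f(z)-f(z')]^2\big\rangle_S\le e^{(s(a)+o(1))h}\mathcal D(f).\tag{21}$$

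Let $\psi_j$ be eigenfunctions with rates $\omega_j$, orthonormal for the weight $w$. The spectral expansion and the Cauchy–Schwarz inequality give

$$\|P_t(z,\cdot)-P_t(z',\cdot)\|_{\rm TV}^2\le Z\sum_je^{-2\omega_jt}\,[\psi_j(z)-\psi_j(z')]^2 .$$

We apply (21) to each $\psi_j$, and use $\mathcal D(\psi_j)=\omega_j$, $\ \omega_je^{-\omega_jt}\le1/t$ and $Z\le W^d$. This yields

$$\big\langle\|P_t(z,\cdot)-P_t(z',\cdot)\|^2_{\rm TV}\big\rangle_S\le\frac{e^{(s(a)+o(1))h}}t\sum_je^{-\omega_jt}.$$

By (11), the last sum is at most

$$W^de^{C\ln^4L}+W^d(2d+1)^L\exp(-te^{-2Cr})=e^{o(h)}.$$

The left side therefore tends to zero. The pairs omitted from $\langle\cdot\rangle_S$ have vanishing probability, and the $\pi$-average of $P_t(z',\cdot)$ is $\pi$. This proves (ii). ∎

## 6 On the hierarchy of phase space

The barriers have height $L/(\ln L)^{2/d}$, rather than the height of order $L$ assumed in [3]. They are lower because a polymer in transit can still profit from the lanes of logarithmic volume within its reach.

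The hierarchy proposed in [2] appears in the count of states. By Theorem 2, their lifetimes fill the whole range between $s_0$ and $s_1$, and the longer-lived states are progressively rarer. For $d\ge2$ a typical polymer does not experience this hierarchy. To leading order in $\ln t$, the time at which it leaves its first neighbourhood is also the time at which it equilibrates over the entire system. Any stage of growing clusters, from size $3L$ up to size $W$, is confined to the window $\ln t=(s_0+o(1))h$.

The results can also be read as functions of temperature, at a fixed observation time $e^{sh}$. The barriers are entropic, since $\kappa$ increases with $T$. As in [2], the variable to be compared with the temperature of a glass is $\tilde T=1/T$. For $d\ge2$ and small enough $s$, lowering $\tilde T$ crosses two sharp thresholds,

$$\kappa=\frac s\gamma\Big(\frac{d-\alpha}\mu\Big)^{2/d}\qquad\text{and then}\qquad\kappa=\frac s\gamma\Big(\frac d\mu\Big)^{2/d}.$$

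At the first, the complexity jumps from zero to $(1+o(1))\lambda L^\alpha$. Only at the second does a typical polymer become arrested. A large complexity is thus not sufficient for arrest. This resembles the spherical $p$-spin model, where metastable states exist above the dynamical temperature [18]. Neither threshold involves $\lambda$, whereas the static transition at $\tilde D=1$ does.

Three points are not settled here. We have not resolved the windows around $s_0$ and $s_1$. For $s\le s_0$ the correction to the complexity is bounded but not evaluated. Finally, an initial loop far from local equilibrium, such as a straight line, is covered only by the worst-case bound $s_1$.
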